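\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{note}[thm]{Note}

\newcommand{\R}{\mathbf{R}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\ol}{\overline}
\renewcommand{\tilde}{\widetilde}
\DeclareMathOperator{\inte}{int}

\title[A short proof of rigidity relative to a curve]{A short proof of the rigidity of nonnegatively\\ curved surfaces relative to a curve}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give an elementary proof of the theorem of Ghomi and Spruck that two equally oriented isometric immersions of a positively curved surface into Euclidean 3-space coincide once they agree on a curve segment. The rotation which carries one immersion to the other at each point is the identity along the curve, and an integration by parts shows that it is constant. This replaces H\"ormander's unique continuation theorem, and lowers the required regularity from $\C^{2,1}$ to $\C^2$. The full version of the result, for nonnegative curvature, is also proved directly, without Sacksteder's theorem on flat regions.
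\end{abstract}

\maketitle

\section{Introduction}

By the classical theorem of Cohn-Vossen \cite{cohn-vossen}, a closed convex surface in Euclidean 3-space is determined up to congruence by its metric. A piece of such a surface, on the other hand, can usually be bent. Ghomi and Spruck \cite{ghomi-spruck} showed that this freedom disappears as soon as an arbitrarily short curve is held fixed. Their proof rests on H\"ormander's unique continuation theorem and, when the curvature is allowed to vanish, on a theorem of Sacksteder. Here we give a proof which needs only the basic equations of surface theory and Stokes' theorem. We begin with positive curvature, where the argument also lowers the regularity assumed in \cite{ghomi-spruck} from $\C^{2,1}$ to $\C^2$:

\begin{thm}[Main Theorem, First Version]\label{thm:main}
Let $f$, $\tilde f\colon M\to\R^3$ be isometric $\C^2$ immersions of a connected $2$-manifold, with positive curvature, and with mean curvature vectors inducing the same orientation. If $\rho$ is a proper rigid motion of $\R^3$ and the equality $f=\rho\circ\tilde f$ holds on some curve segment $\Gamma\subset M$, then it holds on all of $M$.
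\end{thm}

The version for nonnegative curvature is Theorem \ref{thm:full} below. We allow $M$ to have boundary, and write $\inte(M):=M\setminus\partial M$. A \emph{curve segment} is a smoothly embedded open interval, which may lie in $\partial M$, and a rigid motion is \emph{proper} if it preserves orientation. The immersions are \emph{isometric} if they induce the same metric $g$. In local coordinates, with subscripts on maps denoting partial derivatives, the unit normal and second fundamental form of $f$ are
$$
n:=\frac{f_1\times f_2}{|f_1\times f_2|},\qquad \ell_{ij}:=\langle f_{ij},n\rangle,
$$
and $\tilde n$, $\tilde\ell$ are defined likewise. The condition on the \emph{orientation} means that the definite matrices $\ell$ and $\tilde\ell$ have the same sign. Gauss's Theorema Egregium, which is valid for $\C^2$ surfaces \cite{hartman-wintner}, states that $\det\ell=\det\tilde\ell$.

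Rigidity relative to a curve was studied for analytic surfaces by Jellett and Darboux; see \cite{ghomi-spruck} for this history. Vekua \cite{vekua} developed the theory of infinitesimal bendings of positively curved surfaces by means of generalized analytic functions, and our approach is in the same spirit. Kann \cite{kann} gave an elementary proof of rigidity when the whole boundary of a compact surface is fixed and the normals lie in a hemisphere. The only proof of the present theorem that we know, for $\C^{2,1}$ immersions, is the one in \cite{ghomi-spruck}. It establishes second order contact along $\Gamma$, extends both immersions across $\Gamma$ by Whitney's theorem, and applies \cite[Thm.~17.2.6]{hormander} to the difference of two Darboux equations. None of these steps is needed here.

Our plan is to show that the field of rotations $R$ which carries $df$ to $d\tilde f$ is the identity (Section \ref{sec:rotation}). This is immediate along $\Gamma$ (Section \ref{sec:contact}). The derivative of $R$ is given by $\tilde\ell-\ell$, so two entries of $R$ form a planar map of bounded distortion, and an integration by parts shows that such a map cannot vanish on a segment without vanishing identically (Section \ref{sec:unique}). That estimate is adapted from the theory of quasiregular maps; see Note \ref{note:sources}. In Section \ref{sec:nonnegative} we treat the flat regions by comparing level curves of the two Gauss maps, which takes the place of Sacksteder's theorem \cite[Thm.~I]{sacksteder}.

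\section{Beginning of the Proof: The Rotation Field}\label{sec:rotation}

The hypotheses are unchanged when $\tilde f$ is replaced by $\rho\circ\tilde f$, so we assume that $f=\tilde f$ on $\Gamma$. As the immersions are isometric, there is a unique map $R\colon M\to\mathrm{SO}(3)$ with
$$
R\,df=d\tilde f.
$$
In local coordinates $Rf_i=\tilde f_i$ and $Rn=\tilde n$, so $R$ is $\C^1$. It is enough to show that $R$ is the identity matrix $I$ everywhere, for then $f-\tilde f$ is constant, and it vanishes on $\Gamma$.

In Section \ref{sec:contact} we check that $R=I$ on $\Gamma$. To spread this equality over $M$, let us call a subset of $M$ a \emph{box} if it is a closed rectangle in some smooth chart. In Section \ref{sec:unique} we prove:

\begin{prop}\label{prop:local}
Every point $p\in M$ with $R(p)=I$ has a neighborhood $V$ with the following property: if $R=I$ on one side of a box $Q\subset V$, then $R=I$ on $Q$.
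\end{prop}

These two facts give Theorem \ref{thm:main}. Let $\Omega$ be the open set of points of $\inte(M)$ near which $R\equiv I$. Either $\Gamma\subset\partial M$ or a subsegment of $\Gamma$ lies in $\inte(M)$. In both cases some point of $\Gamma$ lies on arbitrarily small boxes with a side in $\Gamma$, so $\Omega\neq\emptyset$ by the proposition. Next let $p\in\inte(M)$ be a limit point of $\Omega$. Then $R(p)=I$. In a coordinate disk about $p$ contained in $V$, take a thin rectangle which has one short side in $\Omega$ and contains $p$ in its interior. The proposition yields $p\in\Omega$. Since $\inte(M)$ is connected, $\Omega=\inte(M)$, and $R\equiv I$ by continuity.

\section{First Order Contact Along $\Gamma$}\label{sec:contact}

The following fact is classical, see \cite[Sec.~3]{ghomi-spruck}, and the rotation field makes its proof very short.

\begin{lem}\label{lem:contact}
$R=I$ on $\Gamma$.
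\end{lem}

\begin{proof}
Let $\gamma$ be a regular parametrization of $\Gamma$, and $c:=f\circ\gamma=\tilde f\circ\gamma$. Then $Rc'=c'$. If $\xi$ is the covariant acceleration of $\gamma$ with respect to $g$, then
$$
df(\xi)+k\,n=c''=d\tilde f(\xi)+\tilde k\,\tilde n,
$$
where $k:=\ell(\gamma',\gamma')$ and $\tilde k:=\tilde\ell(\gamma',\gamma')$. Comparing lengths gives $k^2=\tilde k^2$. Since $k$ and $\tilde k$ have the same sign, they are equal, and so $Rc''=c''$. The vectors $c'$, $c''$ are independent because $k\ne0$, and a rotation which fixes two independent vectors is the identity.
\end{proof}

\section{Unique Continuation in the Plane}\label{sec:unique}

Here we prove Proposition \ref{prop:local}. The norm of a matrix is the Euclidean norm of its entries.

\subsection{The distortion inequality}
Fix coordinates near $p$, and set $b:=\tilde\ell-\ell$. The two immersions have the same Christoffel symbols. So differentiating $Rf_i=\tilde f_i$ and $Rn=\tilde n$ gives, by the formulas of Gauss and Weingarten,
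\begin{equation}\label{eq:dR}
R_jf_i=b_{ij}\,\tilde n,\qquad\qquad R_jn=-\sum_{ik}b_{ij}\,g^{ik}\tilde f_k.
\end{equation}
Let $e:=n(p)$, and $\pi$ be the orthogonal projection onto $e^\perp\simeq\R^2$. The map
$$
w:=\pi(Re)
$$
is $\C^1$ and vanishes wherever $R=I$. Writing $e=a^0n+a^1f_1+a^2f_2$, with continuous coefficients, we obtain from \eqref{eq:dR} that
$$
w_j=\sum_i b_{ij}X^i,\qquad\text{where}\qquad X^i:=\pi\Big(a^i\,\tilde n-a^0\sum_kg^{ik}\tilde f_k\Big).
$$
That is, $Dw=Xb$, where $X$ is the continuous $2\times2$ matrix with columns $X^i$. At $p$ these columns are the independent vectors $-\sum_kg^{ik}f_k$. So, with a suitable orientation of $e^\perp$, we have $\det X<0$ on a compact neighborhood $V$ of $p$.

We may suppose that $\ell$ and $\tilde\ell$ are positive definite on $V$, since the next computation is unaffected when both are negated. Put $S:=\ell^{-1/2}$. Then $S\tilde\ell S$ is positive definite with determinant $1$, so its eigenvalues are $\lambda$ and $1/\lambda$ for some $\lambda\ge1$. Hence the symmetric matrix $SbS$ has eigenvalues $\lambda-1$ and $(1-\lambda)/\lambda$, and
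$$
|SbS|^2=-\big(\lambda+\lambda^{-1}\big)\det(SbS).
$$
Since $\lambda$, $S^{\pm1}$ and $X^{\pm1}$ are bounded on $V$, and $\det X<0$, there is a constant $C>0$ such that
\begin{equation}\label{eq:distortion}
|Dw|^2\le C\det Dw.
\end{equation}

Now let $Q\subset V$ be a box with $R=I$ on one side, and choose coordinates $(x,y)$ in which $Q=[0,1]^2$ and that side is $x=0$. Inequality \eqref{eq:distortion} persists in these coordinates with a new constant, after we interchange the components of $w$ if necessary. The lemma below shows that $w=0$ on $Q$. Then $b=0$ on $Q$, since $X$ is invertible, and so $R$ is constant on $Q$ by \eqref{eq:dR}. This proves Proposition \ref{prop:local}.

\subsection{The integral estimate}
It remains to establish:

\begin{lem}\label{lem:unique}
Let $w=(u,v)$ be a $\C^1$ map from $Q=[0,1]^2$ to $\R^2$ which satisfies \eqref{eq:distortion}. If $w$ vanishes on the side $x=0$, then $w\equiv0$.
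\end{lem}

\begin{proof}
Rescale $w$ so that $|w|\le1/2$. For $0<\epsilon<1/10$ set
$$
s:=|w|^2+\epsilon,\qquad L:=\log\frac1s>1,\qquad F:=\frac1{sL},\qquad h:=\frac{|Dw|}{\sqrt s\,L},
$$
and consider the $1$-form $\omega:=F\,(u\,dv-v\,du)$. Since $|w|\le\sqrt s$,
$$
|\omega|\le h,\qquad\text{and}\qquad |\nabla\log L|=F\,|\nabla s|\le2h.
$$
As a function of $s$, $F$ is decreasing and $(sF)'=1/(sL^2)$. Hence $F+|w|^2F'\ge F+sF'=1/(sL^2)$, and \eqref{eq:distortion} gives
$$
d\omega=2\big(F+|w|^2F'\big)\det Dw\;dx\wedge dy\ \ge\ \frac2C\,h^2\,dx\wedge dy.
$$
Let $\eta:=(1-x)y(1-y)$. Then $\eta^2\omega$ vanishes on $\partial Q$, so by Stokes' theorem
$$
\frac2C\int_Q\eta^2h^2\le\int_Q\eta^2d\omega=-2\int_Q\eta\,d\eta\wedge\omega\le2\int_Q\eta h\,|\nabla\eta|.
$$
(No second derivatives of $w$ are needed. We use only that $\int_Qd\alpha\wedge d\beta=0$ for $\C^1$ functions $\alpha$, $\beta$ with $\alpha=0$ on $\partial Q$, which follows by approximating $\beta$ in $\C^1$ with smooth functions.) By the Cauchy--Schwarz inequality,
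\begin{equation}\label{eq:bound}
\int_Q\eta^2h^2\le C^2\int_Q|\nabla\eta|^2.
\end{equation}

Suppose that $w\not\equiv0$. Then $|w|\ge\delta>0$ on some segment $\{x_0\}\times[y_0,y_1]$ in the interior of $Q$. On $Q':=[0,x_0]\times[y_0,y_1]$ the function $\eta$ has a positive lower bound, so by \eqref{eq:bound} $\int_{Q'}h$ is bounded independently of $\epsilon$. But integrating $\partial_x\log L$ over $Q'$ gives
$$
(y_1-y_0)\Big(\log\log\frac1\epsilon-\log\log\frac1{\delta^2}\Big)\le2\int_{Q'}h,
$$
which is impossible as $\epsilon\to0$.
\end{proof}

The proof of Theorem \ref{thm:main} is now complete.

\begin{note}[Sources of the argument]\label{note:sources}
Rotation fields are a classical tool in the theory of bendings, and the inequality $\det(\tilde\ell-\ell)\le0$ underlies the standard proofs of Cohn-Vossen's theorem \cite{cohn-vossen,herglotz}. The passage from ellipticity to \eqref{eq:distortion} is familiar for equations in two variables \cite[Chap.~12]{gilbarg-trudinger}. Maps satisfying \eqref{eq:distortion} are called quasiregular, and Lemma \ref{lem:unique} is a known property of these maps, which may also be deduced from the representation theorem of Bers and Nirenberg \cite{bers-nirenberg}. The idea of estimating $\log\log(1/|w|)$ is taken from the proofs of Reshetnyak's theorem and its extensions by Villamor and Manfredi \cite{villamor-manfredi} and by Onninen and Zhong \cite{onninen-zhong}.
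\end{note}

\section{Nonnegative Curvature}\label{sec:nonnegative}

We now prove the result of \cite[Thm.~5.1]{ghomi-spruck} in full. In particular, the set where the curvature vanishes need not be compact.

\begin{thm}[Main Theorem, Full Version]\label{thm:full}
Let $f$, $\tilde f\colon M\to\R^3$ be isometric $\C^{2,1}$ immersions of a connected $2$-manifold with curvature $K\ge0$. Set $M^0:=\{K=0\}$ and $M^+:=\{K>0\}$. Assume that the mean curvature vectors induce the same orientation on $M^+$, and that
\begin{enumerate}
\item[(i)] $f$ maps no curve in $M^0$ onto a complete line,
\item[(ii)] every Cauchy sequence in $M^0$ converges,
\item[(iii)] $M^0$ is disjoint from $\partial M$,
\item[(iv)] $M^+$ is connected.
\end{enumerate}
If $\rho$ is a proper rigid motion and the equality $f=\rho\circ\tilde f$ holds on some curve segment in $M^+$, then it holds on all of $M$.
\end{thm}

As before we take $\rho$ to be the identity. By (iv) and Theorem \ref{thm:main}, $f=\tilde f$ on $M^+$. So $f$ and $\tilde f$ agree up to second order outside the open set
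$$
U:=M\setminus\ol{M^+}\subset M^0.
$$
Let $N\supset M^+$ be the open set of \emph{nonplanar} points of $f$, where $dn\neq0$. We show that $f=\tilde f$ first on $N$ and then on $M\setminus N$.

All geodesics below lie in $\inte(M)$ and have unit speed. Since the Christoffel symbols are locally Lipschitz, geodesics are determined by their initial data and depend continuously on them. By (ii) and (iii), a geodesic in $M^0$ can be prolonged in $\inte(M)$ past any finite end of its interval of definition.

\subsection{Rulings}
A \emph{ruling} of $f$ is a maximal geodesic of $U$ which is tangent to the kernel of $dn$ at some point where $dn\ne0$. Every point of $U\cap N$ lies on one. Rulings of $\tilde f$ are defined in the same way, and the next lemma applies to them as well. It is due to Hartman and Nirenberg \cite{hartman-nirenberg} and Massey \cite{massey}. We include the standard proof by a partial Legendre transform; compare \cite{ushakov}.

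\begin{lem}\label{lem:ruling}
Along a ruling $\gamma$ of $f$, the normal $n$ is constant, while $f$ and $1/|dn|$ are affine functions of arc length. In particular $dn\neq0$ at any end point of $\gamma$.
\end{lem}

\begin{proof}
Let $p$ be a point of $\gamma$ where $dn\ne0$ and $dn(\gamma')=0$. Near $f(p)$ write the surface as a graph $z=\phi(x,y)$ over its tangent plane, with origin at $f(p)$ and $x$-axis tangent to $f\circ\gamma$. Then $\phi_{xx}=\phi_{xy}=0\ne\phi_{yy}$ at the origin, so $x$ and $t:=\phi_y$ are local $\C^1$ coordinates. The function $\sigma:=ty-\phi$ satisfies $d\sigma=y\,dt-\phi_x\,dx$. Thus $\sigma$ is $\C^2$ in $(x,t)$, with
$$
\sigma_{xx}=-\frac{\det D^2\phi}{\phi_{yy}}=0,\qquad\sigma_{xt}=-\frac{\phi_{xy}}{\phi_{yy}},\qquad\sigma_{tt}=\frac1{\phi_{yy}}.
$$
So $\sigma=\alpha(t)+x\beta(t)$. Since $\sigma_x$, $\sigma_t$ and $\sigma_{xt}$ vanish at the origin, $\phi_x=-\sigma_x$ and $y=\sigma_t$ vanish on the curve $t=0$. Hence this curve is a segment of the $x$-axis on which $\nabla\phi=0$. The segment lies in the surface, so it is a geodesic and coincides with $f\circ\gamma$. Along it $n$ is constant, and $1/|dn|=1/|\phi_{yy}|=|\alpha''(0)+x\beta''(0)|$.

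This proves the lemma near $p$. At a finite end of any interval on which the conclusions hold, $1/|dn|$ has a finite limit, so again $dn\ne0$ and $dn(\gamma')=0$. Hence the conclusions extend over all of $\gamma$.
\end{proof}

\subsection{Nonplanar points}
It suffices to show that $f=\tilde f$ on every ruling $\gamma$ of $f$. By (i) and Lemma \ref{lem:ruling}, $\gamma$ is not defined on all of $\R$. So we may parametrize it by $(0,T)$, where $T\le\infty$, and extend it to an end point $q:=\gamma(0)\in\inte(M)\setminus U$. There $d\tilde n=dn\neq0$. Choose a vector $e\in\R^3$ such that the $\C^1$ functions
$$
\psi:=\langle n-n(q),e\rangle,\qquad\qquad\tilde\psi:=\langle\tilde n-n(q),e\rangle,
$$
defined near $q$, have nonzero differential at $q$. They agree to first order outside $U$, and $\psi=0$ on $\gamma$.

Take coordinates centered at $q$ with $\gamma'(0)$ along the positive $x$-axis. In a small rectangle about $q$, the differentials of $\psi$ and $\tilde\psi$ do not vanish, and their zero sets are $\C^1$ graphs over the $x$-axis, tangent to it at $q$. Let $c$ and $\tilde c$ be the parts of these graphs where $x>0$. Then $c$ is an initial arc of $\gamma$, so $c\subset U$. A point of $\tilde c$ outside $U$ would be a zero of $\psi$, and would therefore lie on $c$, which is impossible. Thus $\tilde c\subset U$ too.

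Through each point of $\tilde c$ there passes a ruling of $\tilde f$, and $\tilde\psi$ is constant on it by Lemma \ref{lem:ruling}. So $\tilde c$ coincides with that ruling near the point. Hence $\tilde c$ is a geodesic. As it leaves $q$ in the direction $\gamma'(0)$, it is an arc of $\gamma$. Consequently $\gamma$ is also a ruling of $\tilde f$. Now $f\circ\gamma$ and $\tilde f\circ\gamma$ are affine maps with the same value and derivative at $0$, so they are equal. Thus $f=\tilde f$ on $N$, and by continuity on $\ol N$.

\subsection{Planar points}
Let $p\in M\setminus N$, and $E$ be the set of unit vectors $v\in T_pM$ such that the geodesic issuing from $p$ with velocity $v$ reaches $N$. Then $E$ is open. If $v\notin E$, the geodesic stays in $M\setminus N\subset M^0$, and so it is defined for all positive time. Furthermore, $f$ maps any geodesic $\gamma$ in $M\setminus N$ affinely into a line, because $(f\circ\gamma)''=\ell(\gamma',\gamma')\,n=0$. Hence, by (i), the open sets $E$ and $-E$ cover the unit circle. Since the circle is connected, they intersect.

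It follows that $p$ lies on a geodesic $\gamma\colon[t_0,t_1]\to M\setminus N$ with both end points in $\ol N$. We finish with the length comparison used in \cite[Sec.~5]{ghomi-spruck} for compact $M^0$. The curve $f\circ\gamma$ is a line segment, and $\tilde f\circ\gamma$ has the same end points and the same speed. So the two curves coincide, and $f(p)=\tilde f(p)$. This completes the proof of Theorem \ref{thm:full}.

\begin{note}[Regularity]
The Lipschitz condition in Theorem \ref{thm:full} served only to ensure that geodesics are determined by their initial data, which also implies continuous dependence. Hartman \cite{hartman} showed that this uniqueness holds on every $\C^2$ surface in $\R^3$. With that result, the same proof gives Theorem \ref{thm:full} for $\C^2$ immersions.
\end{note}

\end{document}
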